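\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Two-phase Stokes operators]{On an $L^\infty$ resolvent estimate for two-phase Stokes operators with Lipschitz interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Stokes equations for viscous drops immersed in another viscous fluid, with arbitrary jumps of the density and the viscosity.
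We prove the $L^\infty$ resolvent estimate for Lipschitz interfaces in dimensions two and three, and for $C^1$ interfaces in every dimension.
By interpolation, the two-phase Stokes operator generates a bounded analytic semigroup on the solenoidal $L^p$ spaces for all $2\le p\le\infty$.
We also show that the $L^\infty$ estimate fails for a periodic stack of flat interfaces.
\end{abstract}

\maketitle

\section{Introduction}

The two-phase Stokes system describes the slow motion of immiscible, viscous, incompressible fluids separated by an interface $\Gamma\subset\R^d$, $d\ge2$.
For a fixed interface without surface tension it reads
\begin{align}
&\rho\,\partial_tu-\dv(2\mu Du)+\nabla\Pi=0,\quad \dv u=0 &&\text{in }(0,\infty)\times(\R^d\setminus\Gamma),\label{eq1}\\
&\jump{u}=0,\quad \jump{(2\mu Du-\Pi I)n}=0 &&\text{on }(0,\infty)\times\Gamma,\\
&u(0)=u_0 &&\text{in }\R^d.\label{eq3}
\end{align}
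The unknowns are the velocity $u$ and the pressure $\Pi$, and $Du$ is the symmetric part of $\nabla u$.
The density $\rho$ and the viscosity $\mu$ are given positive constants in each fluid.
The brackets denote the jump across $\Gamma$, and $n$ is a unit normal.
This system is the basic linearization in the theory of drops; see the monographs \cite{DS} and \cite{PS}.

The theory in $L^p$ for finite $p$ is well developed if the interface is regular.
Y. Shibata and S. Shimizu \cite{SS} proved the resolvent estimate for $1<p<\infty$ in a bounded domain.
S. Maryani and H. Saito \cite{MS} obtained $\mathcal R$-bounded solution operators in general domains with interfaces of class $W^{2-1/r}_r$, $r>d$.
For constant density and a merely measurable viscosity, P. Tolksdorf \cite{To} proved the resolvent estimate for $|1/p-1/2|<1/d$.
To our knowledge the endpoint $p=\infty$ has remained open, even for a spherical drop.
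For Lipschitz interfaces we know of no resolvent estimate covering all large $p$.

Our main goal is to settle both questions for drops in the whole space.
We prove that the solution of the resolvent problem with solenoidal data $f$ satisfies
\begin{equation}\label{goal}
|\lambda|\,\|u\|_\infty\le C\|f\|_\infty
\end{equation}
for all $\lambda$ in any sector $|\arg\lambda|<\theta<\pi$, provided that $\Gamma$ is a compact Lipschitz hypersurface and $d\le3$.
The estimate holds in every dimension if $\Gamma$ is $C^1$ or if only the density jumps.
The jumps may be of any size.
It follows that \eqref{eq1}--\eqref{eq3} defines a bounded analytic semigroup for all $2\le p\le\infty$.
In particular $\|u(t)\|_\infty\le C\|u_0\|_\infty$ for all $t>0$.
One case is left open: for a Lipschitz interface with a viscosity jump in dimension $d\ge4$ we obtain the resolvent estimate only for $2\le p\le 2d/(d-2)$.

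Let us describe the difficulty and the method.
In one fluid filling $\R^d$, solenoidal data produce no pressure, and \eqref{goal} is a property of the heat equation.
If the density jumps, $\rho f$ is not solenoidal.
The pressure is then governed by the operator $\dv(\rho^{-1}\nabla\,\cdot\,)$, whose Helmholtz projection is unbounded on $L^\infty$.
Hence the equation cannot be localized by a cut-off alone.
We correct the localized velocity by a vector field which is close to $\rho^{-1}\nabla q$ for a suitable function $q$.
Such a field is almost orthogonal to the inertial term.
The error is concentrated in a layer of width $|\lambda|^{-1/2}$ around $\Gamma$.
It is summable over all distances, because $\nabla q$ does not concentrate on a Lipschitz surface and because $q$ decays by the De Giorgi--Nash theorem.
This bounds the averages of $u$ on balls of radius $|\lambda|^{-1/2}$ in every dimension.
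To pass to point values we need a decay estimate for stationary solutions.
For $C^1$ interfaces we derive it by a blow-up argument and a Liouville theorem, in the manner of L. Simon \cite{Si}.
For Lipschitz interfaces in $\R^3$ we derive it from the transmission theorem of M. Mitrea and M. Wright \cite{MW}.

We next recall the $L^\infty$-theory for a single fluid with a no-slip wall.
K. Abe and Y. Giga \cite{AG} proved analyticity of the Stokes semigroup in spaces of bounded functions for smooth bounded domains by a blow-up argument.
K. Abe, Y. Giga and M. Hieber \cite{AGH} gave a proof through the resolvent.
J. Geng and Z. Shen \cite{GS} reached $C^1$ domains and planar Lipschitz domains, and Z. Shen \cite{Sh} recently treated Lipschitz domains in $\R^3$.
The idea of absorbing the pressure on a scale much larger than $|\lambda|^{-1/2}$ is taken from \cite{AGH} and \cite{GS}.
There the pressure is harmonic and the inertial term has a constant coefficient, so their results do not apply here.
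The translation argument in Lemma \ref{lem:strip} is due to G. Savar\'e \cite{Sa}.
The order of proof, $L^\infty$ first and then $L^p$ by interpolation with the self-adjoint case, was used for bidomain operators by Y. Giga and N. Kajiwara \cite{GK}.

The paper is organized as follows.
Section 2 fixes the setting and states the $L^\infty$ resolvent estimate, which is proved in Section 3.
In Section 4 we deduce the $L^p$ estimates, analyticity and decay of the semigroup.
In Section 5 we show that \eqref{goal} fails for every nonconstant periodic layered density.

\section{Resolvent estimate for two-phase Stokes equations}

\subsection{Setting, notation and definitions}

Functions are complex valued.
We write $B_r(x)$ for open balls, $\tau_yF=F(\cdot+y)$, and $E_h$ for the open $h$-neighbourhood of a set $E$.
The H\"older seminorm is denoted by $[u]_\alpha$, and
\[
\langle F\rangle_B=\Big(\frac1{|B|}\int_B|F|^2\Big)^{1/2},\qquad
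\Sigma_\theta=\{\lambda\in\mathbb C\setminus\{0\}:|\arg\lambda|<\theta\},\quad \frac\pi2<\theta<\pi .
\]
The spaces $L^p_\sigma$, $H^1_\sigma$, $C_{0,\sigma}$ and $C^\infty_{c,\sigma}$ consist of the divergence free vector fields on $\R^d$ in $L^p$, $H^1$, $C_0$ and $C_c^\infty$.
It is well known that $C^\infty_{c,\sigma}$ is dense in $H^1_\sigma$, in $C_{0,\sigma}$ and in $L^p_\sigma$ for $2\le p<\infty$.
Every $f\in L^\infty_\sigma$ is the weak$*$ limit of fields $f_k\in C^\infty_{c,\sigma}$ with $\|f_k\|_\infty\le C\|f\|_\infty$.
To see this, mollify $f$, write $f_i=\sum_j\partial_jW_{ij}$ with
\[
W_{ij}(x)=\int_0^1t^{d-2}\big(f_i(tx)x_j-f_j(tx)x_i\big)\,dt,
\]
and cut off $W$ at distance $k$.

\begin{definition}[Interface]
A compact set $\Gamma\subset\R^d$ is a Lipschitz interface if each of its points has a neighbourhood which, after a rigid motion, is a cylinder $Z=\{|x'|<l_1,\ |x_d|<l_2\}$ with
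\[
\Gamma\cap Z=\{x\in Z: x_d=\psi(x')\},\qquad \psi\text{ Lipschitz},\quad |\psi|<l_2/2 .
\]
It is a $C^1$ interface if the functions $\psi$ can be chosen of class $C^1$.
\end{definition}

We fix a Lipschitz interface $\Gamma$.
By compactness there are finitely many such cylinders and a number $r_0>0$ such that every ball of radius at most $4r_0$ which meets $\Gamma$ lies in one of them.
We extend each $\psi$ to a Lipschitz function on $\R^{d-1}$.
The functions $\rho$ and $\mu$ are positive and constant on each component of $\R^d\setminus\Gamma$.
Thus several drops and nested drops are allowed.
The values on the unbounded component are denoted by $\rho_\infty$ and $\mu_\infty$.
Constants $C$ may depend on $d,\Gamma,\rho,\mu$ and $\theta$.

We use the sesquilinear form
\[
\fa_\lambda(u,\varphi)=\int_{\R^d}\lambda\rho\,u\cdot\bar\varphi+2\mu\,Du:D\bar\varphi .
\]
We have $2\|Du\|_2^2=\|\nabla u\|_2^2$ on $H^1_\sigma$, and
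\begin{equation}\label{sector}
|\lambda X+Y|\ge c_\theta(|\lambda|X+Y)\qquad(X,Y\ge0,\ \lambda\in\Sigma_\theta).
\end{equation}
By the Lax--Milgram theorem, for $f,F\in L^2$ there is a unique $u\in H^1_\sigma$ with
\begin{equation}\label{weak}
\fa_\lambda(u,\varphi)=\int_{\R^d}\rho f\cdot\bar\varphi-F:\nabla\bar\varphi\qquad(\varphi\in C^\infty_{c,\sigma}),
\end{equation}
and it satisfies
\begin{equation}\label{energy}
|\lambda|\|u\|_2+|\lambda|^{1/2}\|\nabla u\|_2\le C\big(\|f\|_2+|\lambda|^{1/2}\|F\|_2\big).
\end{equation}

\subsection{Resolvent estimate}

The resolvent problem for \eqref{eq1}--\eqref{eq3} is
\[
(\ast)\quad
\begin{cases}
\lambda\rho u-\dv(2\mu Du)+\nabla\Pi=\rho f,\quad\dv u=0&\text{in }\R^d\setminus\Gamma,\\
\jump{u}=0,\quad\jump{(2\mu Du-\Pi I)n}=0&\text{on }\Gamma .
\end{cases}
\]
Its weak form is \eqref{weak} with $F=0$.
For $f\in L^2_\sigma$ we denote the solution in $H^1_\sigma$ by $R(\lambda)f$.

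For $f\in L^\infty_\sigma$ a condition at infinity is needed, since already one fluid admits the solutions $u=c$, $\Pi=-\lambda\rho\,c\cdot x$ with $f=0$.
Let $U=(\lambda-\mu_\infty\rho_\infty^{-1}\Delta)^{-1}f$ be the flow in the absence of drops.
It is solenoidal, and $|\lambda|\|U\|_\infty+|\lambda|^{1/2}\|\nabla U\|_\infty\le C\|f\|_\infty$.
We require that $v=u-U$ belongs to $H^1_\sigma$.
Then $(\ast)$ means that
\begin{equation}\label{veq}
\fa_\lambda(v,\varphi)=\int_{\R^d}(\rho-\rho_\infty)(f-\lambda U)\cdot\bar\varphi-2(\mu-\mu_\infty)DU:D\bar\varphi .
\end{equation}
The data in \eqref{veq} have compact support.
Hence $v$ exists and is unique, and \eqref{energy} gives
\begin{equation}\label{vest}
|\lambda|\|v\|_2+|\lambda|^{1/2}\|\nabla v\|_2\le C\|f\|_\infty .
\end{equation}
We put $R(\lambda)f=U+v$.
The two definitions agree on $L^2_\sigma\cap L^\infty$.
If $f_k\to f$ weakly$*$ in $L^\infty_\sigma$, then $U_k$ and $\nabla U_k$ converge pointwise and boundedly, and $v_k\rightharpoonup v$ in $H^1$.
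Therefore
\begin{equation}\label{wstar}
R(\lambda)f_k\to R(\lambda)f\quad\text{in the sense of distributions.}
\end{equation}

\begin{theorem}[$L^\infty$ resolvent estimate]\label{main}
Let $\Gamma$ be a Lipschitz interface, and assume one of the following conditions:
\[
{\rm(A)}\ d\le3;\qquad{\rm(B)}\ \Gamma\text{ is a $C^1$ interface};\qquad{\rm(C)}\ \mu\text{ is constant on }\R^d.
\]
Then there is $\alpha\in(0,1)$ with the following property.
For every $\theta\in(\pi/2,\pi)$ there is $C>0$ such that $u=R(\lambda)f$ satisfies
\[
|\lambda|\,\|u\|_\infty+|\lambda|^{1-\alpha/2}[u]_\alpha\le C\|f\|_\infty
\]
for all $\lambda\in\Sigma_\theta$ and $f\in L^\infty_\sigma$.
\end{theorem}

\begin{remark}
{\rm(i)} There is no restriction on $|\lambda|$, also in the plane.

{\rm(ii)} Conditions {\rm(A)--(C)} enter only through Proposition \ref{prop:decay}, which concerns the stationary equations.

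{\rm(iii)} The constant cannot be chosen independently of the number of drops; see Remark \ref{rem:many}.
\end{remark}

\section{Proof of the $L^\infty$ resolvent estimate}

The proof has five steps.
Steps 1 and 2 bound local averages of $u$ and are valid for every Lipschitz interface.
Steps 3 and 4 give local regularity, and Step 5 combines the two parts.

\step{Step 1 (A scalar transmission problem)}

\begin{lemma}\label{lem:strip}
Let $G$ be the graph of an $L$-Lipschitz function $\psi$ on $\R^{d-1}$.
Let $a$ be equal to a constant $a_+>0$ above $G$ and to a constant $a_->0$ below $G$.
Let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$.
Suppose that $q\in H^1(B_2)$ satisfies $\dv(a\nabla q)=g\in L^2(B_2)$, and put $M=\|\nabla q\|_{L^2(B_2)}+\|g\|_{L^2(B_2)}$.
Then, for $0<h\le1$ and $|y|\le1/2$,
\[
\int_{G_h\cap B_1}|\nabla q|^2\le ChM^2,\qquad
\int_{B_1}|\tau_y(a\nabla q)-a\nabla q|^2\le C|y|M^2,
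\]
where $C$ depends only on $d$, $L$ and $a_\pm$.
\end{lemma}

\begin{proof}
We may assume that $h$ and $|y|$ are small.
If $a_+=a_-$, then $\|\nabla q\|_{H^1(B_{3/2})}\le CM$.
This gives the second estimate, and the first follows by integration along vertical lines.
Otherwise we may assume $a_+>a_-$, after a reflection.

Take $\zeta\in C_c^\infty(B_{7/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3/2}$.
We test the equation with $\zeta(\tau_yq-q)$.
Since $\|\tau_yq-q\|_{L^2(B_{7/4})}\le|y|M$, we obtain
\[
\int\zeta a\big(|\tau_y\nabla q|^2-|\nabla q|^2-|\tau_y\nabla q-\nabla q|^2\big)
=2\operatorname{Re}\int\zeta a\nabla q\cdot(\tau_y\nabla\bar q-\nabla\bar q)=O(|y|M^2).
\]
We change variables in the first term and use $|\tau_{-y}\zeta-\zeta|\le C|y|$.
This gives
\begin{equation}\label{savare}
\int\zeta a|\tau_y\nabla q-\nabla q|^2+\int\zeta(a-\tau_{-y}a)|\nabla q|^2\le C|y|M^2 .
\end{equation}
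If $y$ lies in the cone $y_d\ge L|y'|$, then $a-\tau_{-y}a\ge0$, so both terms are bounded separately.
Every $y$ is a difference of two vectors of this cone of length at most $(2+L)|y|$.
Hence
\[
\int_{B_1}|\tau_y\nabla q-\nabla q|^2\le C|y|M^2\quad\text{for all small }y.
\]

For $y=he_d$ we have $a-\tau_{-y}a=a_+-a_-$ on the strip $\{0<x_d-\psi(x')<h\}$.
So \eqref{savare} bounds the integral of $|\nabla q|^2$ over the part of this strip in $B_{3/2}$ by $ChM^2$.
The strip $\{-h<x_d-\psi(x')<0\}$ is a translate of it, and is controlled by the first term of \eqref{savare}.
Since $G_h\subset\{|x_d-\psi(x')|<(1+L)h\}$, the first estimate follows.
The second follows from
\[
\tau_y(a\nabla q)-a\nabla q=(\tau_ya)(\tau_y\nabla q-\nabla q)+(\tau_ya-a)\nabla q,
\]
because $\tau_ya-a$ vanishes outside $G_{2|y|}$.
\end{proof}

From now on $a=1/\rho$.
We claim that if $\dv(a\nabla q)=0$ in $B_{2r}=B_{2r}(x_1)$ and $0<h\le r<\infty$, then
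\begin{equation}\label{product}
|\Gamma_h\cap B_r|\int_{\Gamma_h\cap B_r}|\nabla q|^2\le Ch^2r^{d-2}\int_{B_{2r}}|\nabla q|^2 .
\end{equation}
For $r\le r_0$ this follows from Lemma \ref{lem:strip}, rescaled, and from $|\Gamma_h\cap B_r|\le Chr^{d-1}$.
For $r>r_0$ and $h\le r_0/4$, we cover $\Gamma_h\cap B_r$ by a bounded number of balls of radius $r_0/4$ centred in this set.
Lemma \ref{lem:strip} and $|\Gamma_h|\le Chr_0^{d-1}$ then give \eqref{product}, even with $r_0^{d-2}$ in place of $r^{d-2}$.
For $h>r_0/4$ it suffices to note that $|\Gamma_h|\le Ch^d\le Ch^2r^{d-2}$.
Observe that \eqref{product} is invariant under dilations of $\Gamma$.

We introduce the norms
\[
\|F\|_\ul=\sup_x\|F\|_{L^2(B_1(x))},\qquad
\|F\|_*=\int_{\R^d}\|F\|_{L^2(B_1(x))}\,dx .
\]
By Fubini's theorem, $\int|F||H|\le C\|F\|_\ul\|H\|_*$.

\begin{lemma}[Corrector]\label{lem:corr}
Let $0<\ell\le r_0$, and replace $\Gamma$ by $\ell^{-1}\Gamma$ and $\rho$ by $\rho(\ell\,\cdot)$.
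Let $g\in L^2$ have mean zero and be supported in a ball of radius $2$, and let $0<\varepsilon\le1$.
Then there are a function $q$ with $\nabla q\in L^2$ and a vector field $\Theta\in H^1$ such that
\[
\dv\Theta=g,\qquad
\|\Theta-\rho^{-1}\nabla q\|_*\le C\varepsilon^{1/2}\|g\|_2,\qquad
\|\nabla\Theta\|_*\le C\varepsilon^{-1/2}\|g\|_2 .
\]
The constant $C$ does not depend on $\ell$, $\varepsilon$ or the ball.
\end{lemma}

\begin{proof}
We place the origin at the centre of the ball.
Let $q$ be the solution of $\dv(a\nabla q)=g$ in $\R^d$ with $\nabla q\in L^2$.
Poincar\'e's inequality on $B_2$ gives $\|\nabla q\|_2\le C\|g\|_2$.
Put $\Phi=a\nabla q$.

We first show that, for some $\gamma>0$,
\begin{equation}\label{far}
\|\nabla q\|_{L^2(\R^d\setminus B_R)}\le CR^{1-d/2-\gamma}\|g\|_2\qquad(R\ge4).
\end{equation}
Let $H=1_{\R^d\setminus B_R}\nabla q$, and solve $\dv(a\nabla z)=\dv H$ with $\|\nabla z\|_2\le C\|H\|_2$.
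The equation for $z$ is homogeneous in $B_R$.
The De Giorgi--Nash theorem and Caccioppoli's inequality give
$\|\nabla z\|_{L^2(B_2)}\le CR^{1-d/2-\gamma}\|H\|_2$.
Moreover
\[
\|H\|_2^2=\int a\nabla z\cdot\nabla\bar q=-\int z\bar g\le C\|\nabla z\|_{L^2(B_2)}\|g\|_2 .
\]
This proves \eqref{far}.

The main point is the estimate
\begin{equation}\label{modulus}
\|\tau_y\Phi-\Phi\|_*\le C|y|^{1/2}\|g\|_2\qquad(|y|\le1).
\end{equation}
Put $m(x)=\|\tau_y\Phi-\Phi\|_{L^2(B_1(x))}$.
Since $\ell\le r_0$, Lemma \ref{lem:strip} applies in every ball of radius $4$, and gives
\begin{equation}\label{near}
m(x)\le C|y|^{1/2}\big(\|\nabla q\|_{L^2(B_4(x))}+\|g\|_{L^2(B_4(x))}\big).
\end{equation}
Hence $\int_{B_{64}}m\le C|y|^{1/2}\|g\|_2$.

Now let $r\ge8$ be a power of $2$ and let $|x_1|\ge8r$.
Put $\eta(x)=\min\{\operatorname{dist}(x,\Gamma),r\}$, and split $B_r(x_1)$ into the sets
\[
T_4=B_r(x_1)\cap\{\eta<8\},\qquad T_h=B_r(x_1)\cap\{h\le\eta<2h\}\quad(h=8,16,\dots,r).
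\]
For $x\in T_h$ we have
\[
m(x)^2\le C|y|\,h^{-2-d}\int_{B_h(x)}|\nabla q|^2 .
\]
For $h=4$ this is \eqref{near}.
For $h\ge8$ it is the interior gradient estimate for $\Phi$, which is harmonic in $B_h(x)$.
The Cauchy--Schwarz inequality and Fubini's theorem yield
\[
\Big(\int_{T_h}m\Big)^2\le C|y|\,h^{-2}|T_h|\int_{T_h+B_h}|\nabla q|^2
\le C|y|\,r^{d-2}\int_{B_{4r}(x_1)}|\nabla q|^2 .
\]
The last inequality is trivial for $h=r$.
For $h\le r/2$ it follows from \eqref{product}, because $T_h+B_h\subset\Gamma_{3h}\cap B_{2r}(x_1)$.
We sum over $h$ and use \eqref{far} with $R=4r$:
\[
\int_{B_r(x_1)}m\le C|y|^{1/2}r^{-\gamma}(\log r)\|g\|_2 .
\]
The annulus $\{8r\le|x|<16r\}$ is covered by a bounded number of such balls.
Summation over $r=8,16,\dots$ proves \eqref{modulus}.

Let $\kappa\in C_c^\infty(B_1)$ be radial with integral $1$, and put $\kappa_\varepsilon=\varepsilon^{-d}\kappa(\cdot/\varepsilon)$.
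Since $\int\nabla\kappa_\varepsilon=0$, estimate \eqref{modulus} gives
\[
\|\Phi*\kappa_\varepsilon-\Phi\|_*\le C\varepsilon^{1/2}\|g\|_2,\qquad
\|\nabla(\Phi*\kappa_\varepsilon)\|_*\le C\varepsilon^{-1/2}\|g\|_2 .
\]
Let $\mathcal E$ be the fundamental solution of $\Delta$.
By Newton's theorem, $K_\varepsilon=\nabla(\mathcal E-\mathcal E*\kappa_\varepsilon)$ vanishes outside $B_\varepsilon$, and $\|K_\varepsilon\|_1\le C\varepsilon$.
The field $\Psi=K_\varepsilon*g$ is a gradient, is supported in $\overline{B_3}$, and satisfies $\dv\Psi=g-g*\kappa_\varepsilon$.
Therefore
\[
\|\Psi\|_*\le C\varepsilon\|g\|_2,\qquad
\|\nabla\Psi\|_*\le C\|\nabla\Psi\|_2=C\|\dv\Psi\|_2\le C\|g\|_2 .
\]
The field $\Theta=\Phi*\kappa_\varepsilon+\Psi$ has the required properties.
\end{proof}

\step{Step 2 (Estimate of local averages)}

\begin{proposition}\label{prop:uloc}
There are $\Lambda\ge r_0^{-2}$ and $C$ with the following property.
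Let $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\Lambda$, let $f\in L^2_\sigma\cap L^\infty$ and $F\in L^2\cap L^\infty$, and let $u\in H^1_\sigma$ solve \eqref{weak}.
Then, with $r=|\lambda|^{-1/2}$,
\[
\langle u\rangle_{B_{2r}(x)}+r\langle\nabla u\rangle_{B_{2r}(x)}\le C\big(r^2\|f\|_\infty+r\|F\|_\infty\big)\qquad(x\in\R^d).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1/2)$ be fixed below, and put $\ell=r/\varepsilon$ and $\Lambda=(\varepsilon r_0)^{-2}$.
Then $\ell\le r_0$.
We replace $u,f,F,\lambda$ by $u(\ell\,\cdot)$, $\ell^2f(\ell\,\cdot)$, $\ell F(\ell\,\cdot)$, $\ell^2\lambda$, and rescale $\Gamma,\rho,\mu$ accordingly.
Now $|\lambda|=\varepsilon^{-2}$.
Put
\[
N=\varepsilon^{-1}\|u\|_\ul+\|\nabla u\|_\ul<\infty,\qquad
\mathcal D=\varepsilon\|f\|_\infty+\|F\|_\infty .
\]
With $w=\lambda u-f\in L^2_\sigma$ and $S=2\mu Du+F$, equation \eqref{weak} becomes
\begin{equation}\label{wS}
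\int\rho w\cdot\bar\varphi+S:\nabla\bar\varphi=0\qquad(\varphi\in H^1_\sigma).
\end{equation}
We have $\|w\|_\ul\le C\varepsilon^{-1}(N+\mathcal D)$ and $\|S\|_\ul\le C(N+\mathcal D)$.

Fix $x_0$ and a cut-off $\zeta\in C_c^\infty(B_2(x_0))$ with $\zeta=1$ on $B_1(x_0)$ and $\|\zeta\|_{C^1}\le C$.
The function $g=\dv(\zeta^2u)=2\zeta\nabla\zeta\cdot u$ has mean zero, and $\|g\|_2\le C\varepsilon N$.
Take $q$ and $\Theta$ from Lemma \ref{lem:corr}, and use $\varphi=\zeta^2u-\Theta$ in \eqref{wS}.
Since $w$ is solenoidal, $\int\rho w\cdot\rho^{-1}\nabla\bar q=0$.
Hence
\[
\int\rho w\cdot\zeta^2\bar u+S:\nabla(\zeta^2\bar u)
=\int\rho w\cdot\overline{(\Theta-\rho^{-1}\nabla q)}+S:\nabla\bar\Theta .
\]
The modulus of the right-hand side is at most
\[
C\big(\varepsilon^{1/2}\|w\|_\ul+\varepsilon^{-1/2}\|S\|_\ul\big)\|g\|_2\le C\varepsilon^{1/2}(N+\mathcal D)N .
\]
The left-hand side equals
\[
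\lambda\int\rho\zeta^2|u|^2+\int2\mu\zeta^2|Du|^2+O\big(\mathcal DN+\varepsilon(N+\mathcal D)N\big).
\]
Korn's inequality for $\zeta u$ gives $\|\zeta\nabla u\|_2^2\le C\|\zeta Du\|_2^2+C\varepsilon^2N^2$.
We use \eqref{sector} and take the supremum over $x_0$.
This yields
\[
N^2\le C_1\big(\varepsilon^{1/2}N^2+\mathcal DN\big),
\]
where $C_1$ is independent of $\varepsilon$.
We fix $\varepsilon$ with $C_1\varepsilon^{1/2}\le1/2$ and obtain $N\le2C_1\mathcal D$.
The assertion follows on returning to the original variables.
\end{proof}

\step{Step 3 (Decay for stationary solutions)}

A stationary solution in a ball $B$ is a solenoidal field $v\in H^1(B)$ with $\int\mu Dv:D\bar\varphi=0$ for all solenoidal $\varphi\in H^1_0(B)$.
For any measurable $\mu$ between two positive constants, stationary solutions in $B_{2R}$ satisfy Caccioppoli's inequality
\begin{equation}\label{cacc}
\int_{B_R}|\nabla v|^2\le CR^{-2}\int_{B_{2R}}|v-c|^2\qquad(c\in\mathbb C^d).
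\end{equation}
This is standard (cf. \cite{GM}).
One tests with $\zeta^2(v-c)$ minus a Bogovskii corrector, uses Korn's inequality, and iterates over the radii.

\begin{proposition}\label{prop:decay}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}.
There are $\beta\in(0,1)$ and $C$ such that every stationary solution $v$ in a ball $B_R=B_R(x)$ with $R\le r_0$ satisfies
\begin{equation}\label{decay}
\int_{B_\sigma}|\nabla v|^2\le C\Big(\frac\sigma R\Big)^{d-2+2\beta}\int_{B_R}|\nabla v|^2\qquad(0<\sigma\le R).
\end{equation}
\end{proposition}

If $\mu$ is constant in $B_R$, this is the classical interior estimate, for any $\beta<1$.
That settles (C).
We treat the remaining cases one by one.

\step{Case (3-i) $C^1$ interfaces}

We need a Liouville theorem for layered viscosities.

\begin{lemma}\label{lem:liouville}
Let $\mu=\mu(x_d)$ be measurable and lie between two positive constants.
Let $v$ be a stationary solution in every ball, and assume $\int_{B_R}|\nabla v|^2\le R^{d-1}$ for $R\ge1$.
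Then $v$ is constant.
\end{lemma}

\begin{proof}
Difference quotients in the variables $x'$ are again solutions.
By \eqref{cacc} and induction, each tangential derivative $\partial'^kv$ of order $k$ is a solution, and
\[
\int_{B_R}|\nabla\partial'^kv|^2\le C_kR^{d-1-2k}\qquad(R\ge1).
\]
So all tangential derivatives of order $k$ are constant if $k\ge d/2$.

Suppose that this holds for some $k\ge1$.
The constants vanish, since $\int_{B_R}|\partial'^kv|^2\le CR^{d-1}$.
Thus each $V=\partial'^{k-1}v$ depends only on $x_d$.
The equations for $V$ say that $V_d$ is constant, that its pressure $\Pi$ is independent of $x_d$, and that $(\mu V_j')'=\partial_j\Pi$ for $j<d$.
Hence $\mu V_j'$ is an affine function of $x_d$.
The bound $\int_{B_R}|\nabla V|^2\le CR^{d-1}$ forces it to vanish, so $V$ is constant.
Downward induction on $k$ completes the proof.
\end{proof}

We prove \eqref{decay} with $\beta=1/2$ by contradiction.
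If it fails, there are solutions $v_k$ in balls $B_{R_k}(x_k)$ with $R_k\le r_0$, and radii $s_k<R_k$, such that
\[
J_k(s)=s^{1-d}\int_{B_s(x_k)}|\nabla v_k|^2
\]
satisfies $J_k(s_k)>kJ_k(R_k)$.
Let $\sigma_k$ maximize $J_k$ on $[s_k,R_k]$.
From $J_k(\sigma_k)\le(R_k/\sigma_k)^{d-1}J_k(R_k)$ we get $R_k/\sigma_k\to\infty$, and hence $\sigma_k\to0$.

We rescale by $V_k(x)=c_k\big(v_k(x_k+\sigma_kx)-b_k\big)$, with constants chosen so that
\[
\int_{B_2}V_k=0,\qquad\int_{B_1}|\nabla V_k|^2=1 .
\]
The choice of $\sigma_k$ gives $\int_{B_R}|\nabla V_k|^2\le R^{d-1}$ for $1\le R\le R_k/\sigma_k$.
Along a subsequence, $V_k\to V$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.
By \eqref{cacc}, $\int_{B_2}|V|^2>0$.
Since $V$ has mean zero on $B_2$, it is not constant.

Along a further subsequence, the viscosities $\mu(x_k+\sigma_k\,\cdot)$ converge almost everywhere.
If $\operatorname{dist}(x_k,\Gamma)/\sigma_k\to\infty$, the limit is constant.
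Otherwise the rescaled interfaces converge locally to a hyperplane, because $\Gamma$ is $C^1$, and the limit is constant on each side of it.
In both cases $V$ satisfies the assumptions of Lemma \ref{lem:liouville} after a rotation.
So $V$ is constant, which is a contradiction.

\step{Case (3-ii) Lipschitz interfaces in $\R^2$}

The following truncation works in any dimension.
Let $\mathcal A=B_R\setminus\overline{B_{R/2}}$, and let $c$ be the mean of $v$ over $\mathcal A$.
Take $\zeta\in C_c^\infty(B_R)$ with $\zeta=1$ near $\overline{B_{R/2}}$ and $|\nabla^j\zeta|\le CR^{-j}$ for $j\le2$.
The function $\nabla\zeta\cdot(v-c)\in H^1_0(\mathcal A)$ has mean zero.
Bogovskii's operator \cite[Chapter III]{Ga} and Poincar\'e's inequality provide $b\in H^2_0(\mathcal A)$ with
\[
\dv b=\nabla\zeta\cdot(v-c),\qquad
\|\nabla b\|_2+R\|\nabla^2b\|_2\le C\|\nabla v\|_{L^2(\mathcal A)} .
\]
Then $z=\zeta(v-c)-b$ belongs to $H^1_\sigma$, vanishes outside $B_R$, and equals $v-c$ in $B_{R/2}$.

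We test the equation for $v$ with $z$ and obtain $\int\mu|Dz|^2=\int_{\mathcal A}\mu D(z-v):D\bar z$.
Since $\|\nabla z\|_2^2=2\|Dz\|_2^2$, it follows that
\[
\int_{B_{R/2}}|\nabla v|^2\le C\int_{\mathcal A}|\nabla v|^2,\qquad\text{and so}\qquad
\int_{B_{R/2}}|\nabla v|^2\le\frac C{C+1}\int_{B_R}|\nabla v|^2 .
\]
This is Widman's hole-filling argument.
For $d=2$, iteration gives \eqref{decay} with some $\beta>0$.

\step{Case (3-iii) Lipschitz interfaces in $\R^3$}

We use the following special case of the theorem of Mitrea and Wright on the transmission problem with the stress conormal derivative.

\begin{theorem}[\cite{MW}]\label{thm:MW}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
Let $\nu$ be equal to a constant $\nu_+$ in $\Omega$ and to a constant $\nu_-\in(0,\nu_+)$ outside $\Omega$.
There are $s\in(2,4)$ and $C$ with the following property.
For every $h\in L^s(\partial\Omega)$, the homogeneous stationary Stokes system with viscosity $\nu$ in $\R^3\setminus\partial\Omega$ has a solution $(Y,\Pi)$, decaying at infinity like a Stokeslet, such that
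\[
\jump{Y}=0,\qquad\jump{(2\nu DY-\Pi I)n}=h\quad\text{on }\partial\Omega,
\]
and the nontangential maximal functions from both sides satisfy
\[
\|(\nabla Y)^*\|_{L^s(\partial\Omega)}+\|\Pi^*\|_{L^s(\partial\Omega)}\le C\|h\|_{L^s(\partial\Omega)} .
\]
\end{theorem}

Here $n$ points out of $\Omega$, and the jump is the inner value minus the outer value.
By Green's formula, $Y$ is the unique solenoidal field with $Y\in L^6$, $\nabla Y\in L^2$ and
\begin{equation}\label{Yweak}
\int2\nu DY:D\bar\varphi=\int_{\partial\Omega}h\cdot\bar\varphi\qquad(\varphi\in C^\infty_{c,\sigma}).
\end{equation}
Near $\partial\Omega$ we have the standard inequality $\|F\|_{L^{3s/2}}\le C\|F^*\|_{L^s(\partial\Omega)}$.
Away from $\partial\Omega$ we use interior estimates and $\|\nabla Y\|_2\le C\|h\|_{L^s(\partial\Omega)}$.
Hence, for each bounded set $Z$,
\begin{equation}\label{Yest}
\|\nabla Y\|_{L^{3s/2}(Z)}\le C_Z\|h\|_{L^s(\partial\Omega)} .
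\end{equation}

Suppose that $\mu$ is not constant in $B_R$.
Then $B_R$ lies in one of our finitely many cylinders $Z$.
Let $\Omega$ be the component of $Z\setminus\Gamma$ on which $\mu$ is larger.
It is a bounded Lipschitz domain, and $\mu=\nu$ in $Z$ for a function $\nu$ as in Theorem \ref{thm:MW}.

Let $\Pi_v$ be the pressure of $v$ with mean zero in $B_R$, so that $\|\Pi_v\|_{L^2(B_R)}\le C\|\nabla v\|_{L^2(B_R)}$.
With $\zeta,b,z$ as in Case (3-ii), put
\[
H=\nabla\zeta\otimes(v-c)+(v-c)\otimes\nabla\zeta-2Db,\qquad
g=(\Pi_vI-2\nu Dv)\nabla\zeta-\nu\dv H .
\]
Both vanish outside $B_R$, and $\|\nabla H\|_2+\|g\|_2\le CR^{-1}\|\nabla v\|_{L^2(B_R)}$.
We have $2Dz=2\zeta Dv+H$.
We use the equation for $(v,\Pi_v)$ with the test function $\zeta\varphi$, and integrate the term with $H$ by parts on each side of $\partial\Omega$.
This gives
\[
\int2\nu Dz:D\bar\varphi=\int g\cdot\bar\varphi+(\nu_+-\nu_-)\int_{\partial\Omega}Hn\cdot\bar\varphi\qquad(\varphi\in C^\infty_{c,\sigma}).
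\]

Define $t\in(3/2,2)$ by $3/t-1=2/s$.
Let $(V,Q)$ be the volume potential solving $-\Delta V+\nabla Q=g/\nu$, $\dv V=0$ in $\R^3$.
Then $\nabla V\in L^2$, and $\|\nabla^2V\|_t+\|\nabla Q\|_t\le C\|g\|_t$.
Another integration by parts shows that $Y=z-V$ satisfies \eqref{Yweak} with
\[
h=(\nu_+-\nu_-)(H-2DV+QI)n .
\]
For functions decaying at infinity, the Sobolev and trace inequalities give
\[
\|F\|_{L^{3s/2}(\R^3)}+\|F\|_{L^s(\partial\Omega)}\le C\|\nabla F\|_t.
\]
Together with \eqref{Yest} and H\"older's inequality on $B_R$, this yields
\[
\|\nabla z\|_{L^{3s/2}(Z)}\le C\big(\|\nabla H\|_t+\|g\|_t\big)\le CR^{2/s-3/2}\|\nabla v\|_{L^2(B_R)} .
\]
Since $\nabla z=\nabla v$ in $B_{R/2}$, we obtain for $\sigma\le R/2$
\[
\int_{B_\sigma}|\nabla v|^2\le C(\sigma/R)^{3-4/s}\int_{B_R}|\nabla v|^2 .
\]
This is \eqref{decay} with $\beta=1-2/s$.
Only finitely many domains $\Omega$ occur, so $\beta$ and $C$ can be chosen uniformly.
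Proposition \ref{prop:decay} is proved. \qed

\step{Step 4 (From averages to point values)}

We put $\alpha=\beta/2$.

\begin{lemma}\label{lem:local}
Assume \eqref{decay}.
Let $0<r\le r_0$, and let $\lambda\in\mathbb C$ with $|\lambda|r^2\le1$.
Let $u\in H^1(B_{2r})$ be solenoidal and satisfy \eqref{weak} for test functions supported in $B_{2r}$, with arbitrary $f,F\in L^\infty$.
Then
\[
\|u\|_{L^\infty(B_r)}+r^\alpha[u]_{\alpha,B_r}
\le C\big(\langle u\rangle_{B_{2r}}+r\langle\nabla u\rangle_{B_{2r}}+r^2\|f\|_\infty+r\|F\|_\infty\big).
\]
\end{lemma}

\begin{proof}
We rescale to $r=1$ and put $\mathcal D=\|f\|_\infty+\|F\|_\infty$.
Fix $x\in B_1$.
For $\sigma\le1$ let $e(\sigma)=\sigma\langle\nabla u\rangle_{B_\sigma(x)}$, and let $c(\sigma)$ be the modulus of the mean of $u$ over $B_\sigma(x)$.
Let $v$ be the stationary solution in $B_\sigma(x)$ with the boundary values of $u$.
We test with $u-v$ and use Poincar\'e's inequality:
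\[
\sigma\langle\nabla(u-v)\rangle_{B_\sigma(x)}\le C\sigma\big(\mathcal D+c(\sigma)+e(\sigma)\big).
\]
By \eqref{decay} applied to $v$, we have for $0<\vartheta<1$
\[
e(\vartheta\sigma)\le C_0\vartheta^\beta e(\sigma)+C_\vartheta\,\sigma\big(\mathcal D+c(\sigma)+e(\sigma)\big).
\]
Fix $\vartheta$ with $C_0\vartheta^\beta\le\vartheta^\alpha$, and write $e_j=e(\vartheta^j)$ and $c_j=c(\vartheta^j)$.
Poincar\'e's inequality gives $c_{j+1}\le c_j+C_1e_j$.
Choose $K\ge1$ with $K(1-\vartheta^\alpha)\ge C_1$, and put $X_j=\mathcal D+c_j+Ke_j$.
Then $X_{j+1}\le(1+C\vartheta^j)X_j$, so $X_j\le CX_0$ for all $j$.
Consequently $e_{j+1}\le\vartheta^\alpha e_j+C\vartheta^jX_0$, and therefore $e_j\le C\vartheta^{\alpha j}X_0$.
These bounds are uniform in $x\in B_1$.
Morrey's Dirichlet growth theorem gives the assertion.
\end{proof}

\step{Step 5 (Conclusion)}

Let first $|\lambda|\ge\Lambda$, and let $f,F,u$ be as in Proposition \ref{prop:uloc}.
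We apply Lemma \ref{lem:local} with $r=|\lambda|^{-1/2}$ around every point.
For points at distance at least $r$, the H\"older quotient is controlled by the sup norm.
We obtain
\begin{equation}\label{withF}
|\lambda|\|u\|_\infty+|\lambda|^{1-\alpha/2}[u]_\alpha\le C\big(\|f\|_\infty+|\lambda|^{1/2}\|F\|_\infty\big).
\end{equation}
For $F=0$ this extends to all $f\in L^\infty_\sigma$, by weak$*$ approximation and \eqref{wstar}.

Let now $|\lambda|\le\Lambda$, $f\in L^\infty_\sigma$ and $r=\Lambda^{-1/2}$.
The bounds for $U$ and \eqref{vest} show that $u=U+v$ satisfies
\begin{equation}\label{low}
|\lambda|\langle u\rangle_{B_{2r}(x)}+|\lambda|^{1/2}\langle\nabla u\rangle_{B_{2r}(x)}\le C\|f\|_\infty\qquad(x\in\R^d).
\end{equation}
Lemma \ref{lem:local} gives $|\lambda|\|u\|_\infty\le C\|f\|_\infty$.
We apply the lemma once more, to $u$ minus its mean over $B_{2r}(x)$, with spectral parameter $0$ and the bounded force $f-\lambda u$.
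This gives $[u]_{\alpha,B_r(x)}\le C|\lambda|^{-1/2}\|f\|_\infty$.
By chaining,
\[
|u(x)-u(y)|\le C|\lambda|^{-1/2}\big(|x-y|^\alpha+|x-y|\big)\|f\|_\infty .
\]
For $|x-y|\le|\lambda|^{-1/2}$ the right-hand side is at most $C|\lambda|^{-1+\alpha/2}|x-y|^\alpha\|f\|_\infty$.
For larger distances we use the sup norm.
Theorem \ref{main} is proved. \qed

\section{Two-phase Stokes operators}

In this section we assume (A), (B) or (C), except in Remark \ref{rem:high}.

\subsection{Resolvent estimates in $L^p$ spaces}

The Helmholtz projection is unbounded on $L^\infty$, so the usual interpolation theorems cannot be transferred to $L^2_\sigma$ and $L^\infty_\sigma$ through it.
We use the Lipschitz truncation \cite{AF} of a vector potential instead.

\begin{theorem}[$L^p$ resolvent estimate]\label{thm:Lp}
Let $2\le p<\infty$.
The operator $R(\lambda)$ extends from $L^2_\sigma\cap L^\infty$ to $L^p_\sigma$, and
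\[
|\lambda|\|R(\lambda)f\|_p\le C_p\|f\|_p\qquad(\lambda\in\Sigma_\theta).
\]
\end{theorem}

\begin{proof}
The case $p=2$ is \eqref{energy}.
Let $p>2$ and $f\in L^2_\sigma\cap L^\infty$.
Let $W_{ij}=\Delta^{-1}(\partial_jf_i-\partial_if_j)$, where $\nabla W$ is defined by Riesz transforms.
Then $W$ can be taken continuous and antisymmetric, and $f=\dv W$.
Let $M$ be the Hardy--Littlewood maximal function of $|\nabla W|$.
We have $M\in L^2$, $\|M\|_p\le C_p\|f\|_p$, and
\[
|W(x)-W(y)|\le C|x-y|\big(M(x)+M(y)\big).
\]
For $t>0$, extend $W$ from $\{M\le t\}$ to an antisymmetric $Ct$-Lipschitz function $W^t$ on $\R^d$.
Then $f^t=\dv W^t$ is solenoidal, $\|f^t\|_\infty\le Ct$, and $f^t=f$ almost everywhere on $\{M\le t\}$.
Hence $|f-f^t|\le CM1_{\{M>t\}}$, and both $f^t$ and $f-f^t$ lie in $L^2_\sigma\cap L^\infty$.

Put $Tf=|\lambda R(\lambda)f|$.
Theorem \ref{main} gives $Tf^t\le C_1t$.
By \eqref{energy},
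\[
|\{Tf>2C_1t\}|\le Ct^{-2}\|f-f^t\|_2^2\le Ct^{-2}\int_{\{M>t\}}M^2 .
\]
We multiply by $t^{p-1}$ and integrate in $t$.
This gives $\|Tf\|_p\le C_p\|M\|_p\le C_p\|f\|_p$.
\end{proof}

\begin{remark}\label{rem:high}
For an arbitrary Lipschitz interface in dimension $d\ge4$, Theorem \ref{thm:Lp} holds for $2\le p\le2d/(d-2)$.
Indeed, put $r=\max\{|\lambda|,\Lambda\}^{-1/2}$ and
\[
Tf(x)=|\lambda|\,|B_r|^{-1/p}\|R(\lambda)f\|_{L^p(B_r(x))} .
\]
By Sobolev's inequality, \eqref{energy}, Proposition \ref{prop:uloc} and \eqref{low}, this sublinear operator on $L^2_\sigma\cap L^\infty$ is bounded for the $L^2$ norm and for the $L^\infty$ norm.
So the proof above applies, and $\|Tf\|_p=|\lambda|\|R(\lambda)f\|_p$.
\end{remark}

\subsection{Analyticity of the semigroup}

As in \cite{Lu}, the generator of an analytic semigroup is not required to have a dense domain.

\begin{theorem}[Analyticity]\label{thm:gen}
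Let $X$ be $L^p_\sigma$ with $2\le p\le\infty$, or $C_{0,\sigma}$.
There is a closed operator $A$ in $X$ with $(\lambda+A)^{-1}=R(\lambda)$ for all $\lambda\in\mathbb C\setminus(-\infty,0]$.
The operator $-A$ generates a bounded analytic semigroup of angle $\pi/2$.
This semigroup is strongly continuous unless $X=L^\infty_\sigma$.
\end{theorem}

\begin{proof}
If $f\in L^2_\sigma\cap L^\infty$, then $R(\lambda)f$ is square integrable and H\"older continuous, so it belongs to $C_{0,\sigma}$.
Hence $R(\lambda)$ acts on each $X$, with norm at most $C/|\lambda|$ in $\Sigma_\theta$.
The resolvent identity holds on $L^2_\sigma$ by \eqref{weak}.
It extends to $X$ by density, or by \eqref{wstar} and Theorem \ref{main} if $X=L^\infty_\sigma$.
An injective pseudo-resolvent is the resolvent of a closed operator \cite[Proposition B.6]{ABHN}.
It remains to check injectivity and density of the range.

Let $X\ne L^\infty_\sigma$ and $f\in C^\infty_{c,\sigma}$.
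The field $\lambda R(\lambda)f-f$ solves \eqref{weak} with zero force and $F=2\mu Df$.
By \eqref{energy} and \eqref{withF}, it is $O(\lambda^{-1/2})$ in $L^2\cap L^\infty$ as $\lambda\to+\infty$.
By density, $\lambda R(\lambda)f\to f$ for every $f\in X$.
The kernel and the range of a pseudo-resolvent do not depend on $\lambda$.
So $R(\lambda)$ is injective and has dense range.

Let $f\in L^\infty_\sigma$ and $R(\lambda)f=0$.
Then $U=-v\in H^1$, so $f\in H^{-1}$.
Moreover $\int\rho f\cdot\bar\varphi=0$ for all $\varphi\in C^\infty_{c,\sigma}$, so $\rho f$ is a gradient.
Outside a large ball, $f$ is therefore harmonic.
For large $|x|$ it equals $f*\kappa$, with the radial mollifier $\kappa$ of Step 1, and $f*\kappa\in L^2$.
Thus $f\in L^2_\sigma$.
Letting $\varphi\to f$ we find $f=0$.
The range of $R(\lambda)$ consists of continuous fields, so it is not dense in $L^\infty_\sigma$.
\end{proof}

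\subsection{Estimates for the nonstationary problem}

The solution of \eqref{eq1}--\eqref{eq3} is $u(t)=e^{-tA}u_0$.

\begin{theorem}[Maximum modulus and decay]
For $2\le p\le q\le\infty$ and all $t>0$,
\begin{gather*}
\|u(t)\|_\infty+t^{\alpha/2}[u(t)]_\alpha+t\|\partial_tu(t)\|_\infty\le C\|u_0\|_\infty\qquad(u_0\in L^\infty_\sigma),\\
\|u(t)\|_q\le C_p\,t^{-\frac d2\left(\frac1p-\frac1q\right)}\|u_0\|_p\qquad(u_0\in L^p_\sigma).
\end{gather*}
\end{theorem}

\begin{proof}
The first line follows by inserting Theorem \ref{main} into the Dunford integral.
For the second, we may assume $p<\infty$ and $u_0\in L^2_\sigma\cap L^\infty$.
Averaging over balls of radius $\eta\sqrt t$ and using the first line on $(t/2,t)$, we get
\[
\|u(t)\|_\infty\le C\eta^\alpha\|u(t/2)\|_\infty+C_p(\eta\sqrt t)^{-d/p}\|u_0\|_p .
\]
The quantity $K_T=\sup_{0<t\le T}t^{d/2p}\|u(t)\|_\infty$ is finite and satisfies
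\[
K_T\le C\eta^\alpha K_T+C_p\eta^{-d/p}\|u_0\|_p.
\]
A small $\eta$ gives the case $q=\infty$.
The other cases follow from H\"older's inequality.
\end{proof}

\section{Infinitely many interfaces}

The proof of Lemma \ref{lem:corr} uses that $\Gamma$ is thin at large scales.
We finally show that local regularity of $\Gamma$ alone is not enough, nor are upper and lower bounds for $\rho$.
For any measurable density between two positive constants, $R(\lambda)$ is defined on $L^2_\sigma$ by \eqref{weak}.

\begin{theorem}\label{thm:counter}
Let $\mu=1$.
Let $\rho=\rho(x_d)$ be measurable, $2\pi$-periodic, not almost everywhere constant, and between two positive constants.
Then there is no constant $C$ such that $\|R(1)f\|_\infty\le C\|f\|_\infty$ for all $f\in C^\infty_{c,\sigma}$.
\end{theorem}

\begin{proof}
Suppose that such a constant exists.
Let $\eta$ be a real Schwartz vector field with $\hat\eta(0)=e_1$ and $\operatorname{supp}\hat\eta\subset B_{1/2}$.
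Let $\varphi\in H^1_\sigma$ be the real solution of $\rho\varphi-\Delta\varphi+\nabla\Pi=\eta$.
With $P(\xi)=I-\xi\otimes\xi/|\xi|^2$, this means
\begin{equation}\label{c1}
P(\xi)\widehat{\rho\varphi}(\xi)+|\xi|^2\hat\varphi(\xi)=P(\xi)\hat\eta(\xi).
\end{equation}
For $f\in C^\infty_{c,\sigma}$ we have
\[
\Big|\int\rho\varphi\cdot f\Big|=\Big|\int\eta\cdot R(1)f\Big|\le C\|f\|_\infty.
\]
By the Hahn--Banach theorem there is a finite vector measure $\nu$ such that $\rho\varphi-\nu$ annihilates $C^\infty_{c,\sigma}$.
Hence, almost everywhere,
\begin{equation}\label{c2}
P(\xi)\widehat{\rho\varphi}(\xi)=P(\xi)\hat\nu(\xi),
\end{equation}
where $\hat\nu$ is bounded and continuous.
By \eqref{c1} and \eqref{c2}, $\hat\varphi$ is continuous on $\R^d\setminus\{0\}$, and $|\hat\varphi(\xi)|\le C|\xi|^{-2}$.

Let $\rho_k$ be the Fourier coefficients of $\rho$.
Approximating $\rho$ by its Fej\'er means, we get
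\[
\widehat{\rho\varphi}(\xi)=\sum_{k\in\mathbb Z}\rho_k\,\hat\varphi(\xi-ke_d).
\]
The tails of this series converge locally uniformly.
So \eqref{c1} and \eqref{c2} hold at every $\xi\notin\mathbb Ze_d$.
Since $P\hat\varphi=\hat\varphi$ and $\rho_0>0$, equation \eqref{c2} shows that near the origin
\[
\hat\varphi(\xi)=P(\xi)m(\xi),\qquad
m(\xi)=\rho_0^{-1}\Big(\hat\nu(\xi)-\sum_{k\ne0}\rho_k\hat\varphi(\xi-ke_d)\Big).
\]
The function $m$ is continuous at $0$.

Choose $j\ne0$ with $\rho_j\ne0$, and evaluate \eqref{c2} at $je_d+\xi$.
All terms except $\rho_jP(je_d+\xi)\hat\varphi(\xi)$ have limits as $\xi\to0$, so this term has one too.
Its first component shows that $e_1\cdot P(\omega)m(0)$ does not depend on the unit vector $\omega$.
Comparing $\omega=e_1$ with $\omega=e_d$, we get $m_1(0)=0$.

Put $c_k=\lim_{t\to0}\hat\varphi_1((k+t)e_d)$.
Then $c_0=m_1(0)=0$, and $|c_k|\le Ck^{-2}$ for $k\ne0$.
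We take the first component of \eqref{c1} at $(k+t)e_d$ and let $t\to0$:
\begin{equation}\label{c3}
\sum_{l\in\mathbb Z}\rho_{k-l}\,c_l+k^2c_k=\delta_{k0}\qquad(k\in\mathbb Z).
\end{equation}
Multiplying by $\bar c_k$ and summing, we obtain
\[
\frac1{2\pi}\int_0^{2\pi}\rho(s)\Big|\sum_kc_ke^{iks}\Big|^2ds+\sum_kk^2|c_k|^2=\bar c_0=0 .
\]
Hence all $c_k$ vanish.
This contradicts \eqref{c3} for $k=0$.
\end{proof}

\begin{remark}\label{rem:many}
Let $\rho$ take the values $1$ and $2$ on alternate slabs of width $\pi$.
Let $\rho^N$ be equal to $\rho$ in $(-2\pi N,2\pi N)^d$ and to $1$ outside.
The heavy fluid then fills finitely many boxes, so Theorem \ref{main} applies with $\mu=1$.
By \eqref{energy} and dominated convergence, the resolvents for $\rho^N$ converge strongly in $L^2_\sigma$ to the resolvent for $\rho$.
Theorem \ref{thm:counter} therefore shows that the constants in Theorem \ref{main} tend to infinity with $N$, although the local Lipschitz character of the interface stays fixed.
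\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} K. Abe and Y. Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. 211 (2013), 1--46.

\bibitem{AGH} K. Abe, Y. Giga and M. Hieber, \emph{Stokes resolvent estimates in spaces of bounded functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 537--559.

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{DS} I. V. Denisova and V. A. Solonnikov, \emph{Motion of a Drop in an Incompressible Fluid}, Birkh\"auser, 2021.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

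\bibitem{GS} J. Geng and Z. Shen, \emph{Resolvent estimates in $L^\infty$ for the Stokes operator in nonsmooth domains}, arXiv:2408.03844.

\bibitem{GM} M. Giaquinta and G. Modica, \emph{Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. 330 (1982), 173--214.

\bibitem{GK} Y. Giga and N. Kajiwara, \emph{On a resolvent estimate for bidomain operators and its applications}, J. Math. Anal. Appl. 459 (2018), 528--555.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MS} S. Maryani and H. Saito, \emph{On the $\mathcal R$-boundedness of solution operator families for two-phase Stokes resolvent equations}, arXiv:1606.08625.

\bibitem{MW} M. Mitrea and M. Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344 (2012).

\bibitem{PS} J. Pr\"uss and G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

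\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sh} Z. Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.

\bibitem{SS} Y. Shibata and S. Shimizu, \emph{On a resolvent estimate of the interface problem for the Stokes system in a bounded domain}, J. Differential Equations 191 (2003), 408--444.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{To} P. Tolksdorf, \emph{A non-local approach to the generalized Stokes operator with bounded measurable coefficients}, arXiv preprint, 2020.

\end{thebibliography}

\end{document}
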